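# On the Existence of EFX Allocations for Plentiful Items: One Dissimilar Pair Suffices

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how to divide a multiset of indivisible items among $n$ agents with additive preferences. Gorantla et al. [GMV23] and Gagushin et al. [GMP25] proved that an envy-free allocation exists when every item has enough copies. They require that *every* two agents be identical or far apart, and that the supplies satisfy a divisibility condition.

We show that for envy-freeness up to any good (EFX), *one* dissimilar pair is enough. If some two valuations are at total variation distance $\delta$, then $n^{O(n^2)}/\delta$ copies of each good guarantee a complete EFX allocation. Nothing is assumed about the other agents, the number of item types, or divisibility.

Our technique also gives two polynomial thresholds, for both goods and chores. One guarantees EFX when a single agent has no large gaps between her values. The other guarantees transfer-EFX with no assumption on the preferences. For chores, we show that no number of copies guarantees EFX by itself.

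## 1 Introduction

An allocation is *envy-free* if nobody prefers another agent's bundle to her own. With indivisible items this may be impossible. Its most prominent relaxation is EFX [CKM+19], which asks that envy disappear whenever any one good is removed from the envied bundle. Whether additive valuations always admit a complete EFX allocation of goods is open for $n\ge4$ agents, and is a central problem of fair division. For chores, the answer is negative [HT26].

One way around such obstacles is abundance. Gorantla et al. [GMV23] consider $t$ types of goods and agents who form groups with identical valuations. They prove that an envy-free allocation exists if each type has sufficiently many copies and each supply is divisible by the greatest common divisor $g$ of the group sizes. Gagushin et al. [GMP25] show that $O(tn^3/(g\,\delta_{\min}^2))$ copies suffice, where $\delta_{\min}$ is the smallest angle between the valuations of two groups.

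These results have two limitations. They need divisibility, which cannot be dropped for envy-freeness [GMV23]. They are also governed by the *closest* pair of distinct valuations, so they say little when two agents nearly agree.

Both papers point to EFX as a next step. Gorantla et al. ask about EFX for more than two item types, and Gagushin et al. propose dissimilarity as a tool for studying it. For a fixed profile, one can combine their approach with EFX for identical agents, but the resulting threshold still blows up as any two valuations approach each other.

In this paper, we show that EFX has a threshold governed by the *farthest* pair.

### 1.1 Our Contributions

Let $\delta$ be the largest total variation distance between two normalized valuations. Our main result (Theorem 1) is that

$$\text{a complete EFX allocation of goods exists whenever every type has at least } n^{O(n^2)}/\delta \text{ copies.}$$

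The agents may form clusters within clusters, at arbitrarily small distances. Their values may be zero or span any number of orders of magnitude. The supplies may be unequal and have arbitrary remainders. The threshold does not depend on $t$, and the allocation can be found in polynomial time.

**One agent who can make change.** Suppose that one agent's values are positive and, in sorted order, consecutive values are within a factor $\rho$. Then more than $8n^5\rho$ copies of each type guarantee EFX, for goods and for chores, even if all agents are nearly identical (Theorem 2).

**Multiplicity alone.** For *all* additive preferences, $1400n^8$ copies of each type guarantee a transfer-EFX (tEFX) allocation of goods or of chores. For goods, every agent but one is in fact EFX (Theorem 3).

**A limit for chores.** There are four-agent chore instances with arbitrarily many copies of each type and no EFX allocation (Theorem 4). Thus, for chores, tEFX cannot be improved to EFX in Theorem 3, and Theorem 2 must depend linearly on $\rho$.

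#### Our Techniques

We write every bundle as a large common bundle plus a small signed *offset*. Offsets that agents choose from a common menu create no envy. The difficulty lies in the remainders of the supplies, which somebody must take without choosing them.

A dissimilar pair lets us split the agents into a core and a nonempty outer group, with a wide margin between them. The outer group can absorb any moderate number of goods that is divisible by its size. It therefore suffices to solve EFX for the core *modulo* an integer, with offsets bounded independently of the valuations. Lemma 3 does this for all additive valuations.

To prove it, we let one agent cancel the remainders of her valuable goods against cheaper goods until she reaches a gap in her values. Then one of three things happens:

- The remainder is small. She takes it, and everyone else chooses from a two-item menu.
- Some agents disagree with her. We separate them with a menu and recurse on the rest.
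- Everyone agrees with her. We give some agents an extra good, freeze their bundles, and recurse on the other agents and the cheaper goods.

**Future Directions.** We do not resolve the EFX conjecture. We also leave open whether a number of copies depending only on $n$ guarantees exact EFX for goods. By Theorems 1 and 2, a counterexample with very large supplies would need all $n$ valuations to be nearly identical, and each of them to have a zero value or a very large gap. It would also be interesting to make Theorem 1 polynomial in $n$.

### 1.2 Related Work

**EFX for goods.** Complete EFX allocations exist for identical valuations [PR20], three additive agents [CGM24], three types of agents [HGNV25], four agents with at most nine goods [AFM26], bi-valued instances [ABF+21], and two types of goods [GMV23]. General additive instances admit multiplicative approximations [HV26] and EFX allocations that leave fewer than $n$ goods unallocated [CKMS21]. EFX can fail for submodular valuations [AMM+26].

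**Chores and relaxations.** EFX exists for two types of chores [ALRS23] and can fail for three [HT26]. The notion of tEFX was studied for chores by Yin and Mehta [YM22]. For goods, it is known to exist under assumptions that make the valuations similar [BKP24, GMP25]. It implies envy-freeness up to any two goods, which is known to exist for four agents [AGS25].

**Ideas we build on.** The use of dissimilarity to create a margin that absorbs remainders comes from [GMV23, GMP25]. Freezing agents who have received a valuable good appears in [ABF+21]. The choice of one special agent in Theorem 3 resembles the most envious agent of [CKMS21]. The instance in Theorem 4 has the same shape as the 13-chore counterexample of He and Tao [HT26], but needs a different analysis because its chores are not scarce.

## 2 Preliminaries

There are $n\ge2$ agents and $t$ types of items, with $k_z$ copies of type $z$. We write $\mathbf k=(k_1,\dots,k_t)$. For goods, agent $i$ has value $v_i(z)\ge0$ for a copy of $z$, and $v_i\neq0$. For chores, she has cost $c_i(z)\ge0$. Values and costs extend linearly to all integer vectors. Rescaling an agent's valuation affects none of our statements.

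We write $e_z$ for a unit vector and $\mathbf 1$ for the all-ones vector. For a vector $x$, we write $x(z)$ for an entry, and $x_{\le\ell}$ and $x_{>\ell}$ for its restrictions to the types $z\le\ell$ and $z>\ell$. Congruences are coordinatewise. The types are *sorted by* agent $a$ if $v_a(z)$ is nonincreasing in $z$.

**Allocations and Fairness Notions.** An allocation consists of bundles $A_i\in\mathbb Z_{\ge0}^t$ with $\sum_iA_i=\mathbf k$, so it is always complete.

- For goods, the envy of $i$ for $i'$ is $v_i(A_{i'})-v_i(A_i)$. Agent $i$ is *EFX* if this is at most $v_i(z)$ for every $i'$ and every $z$ with $A_{i'}(z)>0$.
- For chores, the envy is $c_i(A_i)-c_i(A_{i'})$. Agent $i$ is *EFX* if this is at most $c_i(z)$ for every $i'$ and every $z$ with $A_i(z)>0$.

Agent $i$ is *tEFX* if the same holds with $2v_i(z)$ or $2c_i(z)$. An allocation has one of these properties if every agent does. Items of zero value or cost are included in these conditions.

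There are finitely many allocations, and the conditions are weak inequalities. By a limiting argument, we may therefore assume in all existence proofs that values and costs are strictly positive. For integer inputs, a perturbation of polynomial bit length suffices.

**Dissimilarity.** The *diameter* of a profile is

$$\delta=\max_{i,i'}\ \frac12\left\|\frac{v_i}{v_i(\mathbf 1)}-\frac{v_{i'}}{v_{i'}(\mathbf 1)}\right\|_1 .$$

**Offsets.** Given an index $\ell$, we call the types $z\le\ell$ the *base* and the remaining types the *tail*. Integer vectors $(x_i)_{i\in S}$ are *$\ell$-EFX offsets* for a set $S$ of agents if they are nonnegative on the tail and, for all $i,i'\in S$,

$$v_i(x_{i'})-v_i(x_i)\le v_i(z)\qquad\text{whenever } z\le\ell \text{ or } x_{i'}(z)>0 .$$

**Lemma 1.** *Suppose that $x_1,\dots,x_n$ are nonnegative on the tail and sum to $\mathbf k$ there. Suppose also that $\sum_ix_i(z)\equiv k_z\pmod n$ and $|x_i(z)|\le k_z/(2n)$ for $z\le\ell$. Then there is an allocation that has the same envies and the same tail entries as these offsets. In particular, $\ell$-EFX offsets give an EFX allocation.*

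*Proof.* Add $(\mathbf k-\sum_ix_i)/n$ to every offset. This vector is integral, vanishes on the tail, and has entries at least $k_z/(2n)$ on the base. ∎

## 3 Conditions Under Which EFX Allocations Exist

We start by showing that an agent can cancel the remainders of her valuable goods using a small fraction of the supply.

**Lemma 2.** *Let the types be sorted by $a$, and suppose that $k_z\ge D\ge n$ for all $z$. Let $\ell$ be the smallest index with $v_a(\mathbf k_{>\ell})\le D\,v_a(\ell)$. For every integer vector $b$, there is an integer vector $r$, supported on the base, with*

$$r\equiv b_{\le\ell}\pmod n,\qquad 0\le v_a(r)<n\,v_a(\ell),\qquad |r(z)|\le 2nk_z/D .$$

*Proof.* Put $\lambda=n/D$ and $T_z=v_a(\mathbf k_{>z})$. For $z=1,\dots,\ell$, let $r(z)$ be the smallest integer congruent to $b(z)$ such that $r(z)\ge-\lambda k_z-n$ and $f_z:=v_a(r_{\le z})\ge0$. Then $r(z)<n$, so $|r(z)|\le2\lambda k_z$.

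We claim that $f_z<\max\{\lambda T_z,\ n\,v_a(z)\}$. By minimality, either $f_z<n\,v_a(z)$ or $r(z)<-\lambda k_z$. In the second case $z>1$, and $T_{z-1}>D\,v_a(z-1)$ by the choice of $\ell$. The claim for $z-1$ then gives $f_{z-1}<\lambda T_{z-1}$, and hence $f_z<\lambda T_{z-1}-\lambda k_zv_a(z)=\lambda T_z$.

Finally, $\lambda T_\ell\le n\,v_a(\ell)$, so $f_\ell<n\,v_a(\ell)$. ∎

The next lemma solves EFX modulo an integer. To state it, call a vector $x$ *$(X,Y)$-small for $(j,r)$* if $x=cr+y$, where $c$ is an integer with $|c|\le X$ and

$$-X\le y(z)\le0\ \ (z<j),\qquad |y(j)|\le X,\qquad 0\le y(z)\le Y\ \ (z>j).$$

For every agent $i$, such a vector satisfies

$$v_i(x)\le X\big(|v_i(r)|+v_i(j)\big)+Y\,v_i(\mathbf 1_{>j}).\tag{1}$$

**Lemma 3.** *Let $n\le g\le2n$. There are integers $X_s\le Y_s$, nondecreasing in $s$ and depending only on $n$, $g$ and $s$, with $Y_n=n^{O(n^2)}$, for which the following holds.*

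*Let $S$ be a set of $s\le n$ agents, let the types be sorted by some $a\in S$, and let $j$ be a type. Let $r$ be an integer vector supported on the types $z\le j$, with $|v_a(r)|\le g\,v_a(j)$. Let $u$ be supported on the types $z>j$, with entries in $\{0,\dots,g-1\}$. Then $S$ has $j$-EFX offsets $(x_i)$ such that*

1. *$\sum_ix_i\equiv r+u\pmod g$;*
2. *$v_i(x_i)\ge0$ for all $i$;*
3. *every $x_i$ is $(X_s,Y_s)$-small for $(j,r)$.*

*Proof.* We use induction on $s$. For $s=1$, take $x_a=r+u+ge_j$ and $X_1=Y_1=g$.

Let $s\ge2$. Write $X=X_{s-1}$ and $Y=Y_{s-1}$, and set

$$h=4gn,\qquad Q=2ghnY,\qquad K=nQ,\qquad N=3ngX,\qquad X^*=2nhN,$$

$$X_s=4gX^*,\qquad Y_s=7KX^* .$$

These recurrences give $X_s=n^{O(s)}$ and $Y_s=n^{O(s^2)}$. The induction hypothesis has the following consequence.

**(H)** On any set of types, fewer than $s$ agents can be given nonnegative bundles that are EFX among them, have any prescribed sum modulo $g$, and contain at most $2gY$ copies of each type.

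To see this, sort those types by one of the agents. Apply the hypothesis with $j$ the first type and $r$ its prescribed remainder. Then add $gX$ copies of that type to every bundle.

**Step 1: Shrinking the remainder.** Put $\tau_\ell=v_a(\mathbf 1_{>\ell})$. Start with $\ell=j$ and $p=r+d(j)e_j$, where $d(j)$ is a multiple of $s$ chosen so that $|v_a(p)|\le s\,v_a(j)/2$. Then $|d(j)|\le2g$.

While $\ell<t$ and $|v_a(p)|\le K\tau_\ell$, increase $\ell$ by one and add $d(\ell)e_\ell$ to $p$. Here $d(\ell)$ minimizes the new $|v_a(p)|$ subject to $d(\ell)\equiv u(\ell)\pmod s$ and $|d(\ell)|\le K+s$.

If the admissible choices produce values on both sides of zero, the minimum is at most $s\,v_a(\ell)/2$. Otherwise, $|v_a(p)|$ drops by at least $K\,v_a(\ell)$, and so is at most $K\tau_\ell$. Hence, when the loop stops,

$$K\tau_\ell\le|v_a(p)|\le s\,v_a(\ell)/2 .\tag{2}$$

Moreover, $r+u=p+u_{>\ell}+sb$ for an integer vector $b$ supported on the types $j,\dots,\ell$.

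Write $e=e_\ell$, and rescale so that $v_i(e)=1$ for all $i\in S$. Let $\varepsilon_i=\min_{z\le\ell}v_i(z)$, so that $\varepsilon_a=1$.

**Step 2: Distributing the remainder.** We construct $\ell$-EFX offsets such that

$$\sum_ix_i\equiv p+u_{>\ell}\pmod g,\qquad v_i(x_i)\ge-1,\qquad x_i\text{ is }(X^*,NQ)\text{-small for }(\ell,p).\tag{3}$$

*Case 1: $-1\le v_a(p)\le1/g$.* Let $p'=p$ if $v_a(p)\le0$, and let $p'=(1-g)p$ otherwise. Then $p'\equiv p\pmod g$ and $-1\le v_a(p')\le-|v_a(p)|$. By (2), $v_a(u_{>\ell})\le g\tau_\ell\le|v_a(p)|$. Thus $x=p'+u_{>\ell}$ satisfies $-1\le v_a(x)\le0$.

Give $x$ to $a$. Give each other agent $i$ the offset $gx$ if $v_i(x)>0$, and $0$ otherwise. These agents envy nobody. Agent $a$ can envy only the offset $0$, which contains no tail good, and her envy is at most $1=\varepsilon_a$. All coefficients are at most $g^2$ in absolute value, so (3) holds.

*Setup for the other cases.* Suppose Case 1 does not apply. Put $\iota=0$ if $v_a(p)>0$ and $\iota=1$ otherwise. By (2), $f=v_a(p)+s\iota$ lies in $(1/g,\,s-1]$. Let $m$ be the integer with $f-m\in(1/h,\,1+1/h]$. Then $0\le m\le s-2$. Define

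$$q=p+(s\iota-m)e,\qquad\text{so that}\qquad 1/h<v_a(q)\le1+1/h .$$

Consider the menus

$$\mathcal Y=\{e-e_z,\ q-e_z: z\le\ell\},\qquad \mathcal T=\{hy:y\in\mathcal Y\}\cup\{-q,\ Q\mathbf 1_{>\ell}\}.$$

Both contain $0$. Let $\sigma_i=\max_{y\in\mathcal T}v_i(y)$. The bound on $v_a(q)$ and (2) give $\sigma_a\le1$. There are only $s-1$ other agents, so for some $\theta\in\{1,\dots,s\}$ no score $\sigma_i$ lies in $(\theta,\theta+1)$. Let $C=\{i:\sigma_i\le\theta\}$ and $P=S\setminus C$. Note that $a\in C$.

*Case 2: $P\ne\emptyset$.* Apply the induction hypothesis to $C$, with the index $\ell$ and the vectors $p$ and $u_{>\ell}$. This is allowed by (2). Call the resulting offsets $x'_i$. Give $x_i'+N\theta e$ to each $i\in C$. Give each $i\in P$ her favorite vector in $\mathcal T$, multiplied by $N$. Since $g$ divides $N$, the sum is correct modulo $g$.

An agent $i\in C$ values her offset at least $N\theta\ge N\sigma_i$, so she envies nobody in $P$. Envy within $C$ is unchanged.

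Now let $i\in P$, so that $\sigma_i\ge2$. She envies nobody in $P$. From $h(q-e)\in\mathcal T$ and $-q\in\mathcal T$ we get $|v_i(q)|\le\sigma_i$, and so $|v_i(p)|\le\sigma_i+n$. Also $v_i(\mathbf 1_{>\ell})\le\sigma_i/Q$. By (1), for every $i'\in C$,

$$v_i(x'_{i'})\le X(\sigma_i+n+1)+\sigma_i\le2nX\sigma_i\le\frac{N\sigma_i}{n+1}\le N(\sigma_i-\theta).$$

Hence she envies nobody in $C$.

Every vector in $\mathcal T$ is $(h(n+1),Q)$-small for $(\ell,p)$, and $X+N\theta\le X^*$. Thus (3) holds.

*Case 3: $P=\emptyset$.* Now $\sigma_i\le n$ for all $i\in S$. Therefore

$$v_i(y)\le\frac1{4g}\quad(y\in\mathcal Y),\qquad \varepsilon_i\ge\frac12,\qquad v_i(2gY\mathbf 1_{>\ell})\le\frac1h .\tag{4}$$

Call $m$ agents other than $a$ *rich*, and call the remaining $s-1-m\ge1$ agents other than $a$ *poor*. By (H), the poor agents have bundles $w_i$ of tail goods that are EFX among them and sum to $u_{>\ell}$ modulo $g$. If $\ell=t$, take $w_i=0$.

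Give $q$ to $a$ and $e$ to each rich agent. Give $gy_i+w_i$ to each poor agent $i$, where $y_i$ is her favorite vector in $\mathcal Y$. By (4), everyone values every poor offset at most $1/4+1/h\le1/2$. The offsets $q$ and $e$ contain no tail goods. We check each kind of agent.

- A rich agent $i$ can envy only $a$. By (4), $v_i(q)-\varepsilon_i\le1$, so her envy is at most $\varepsilon_i$.
- Agent $a$ envies a rich agent by less than $1=\varepsilon_a$. If $v_a(q)>1$, she envies no poor agent. If $v_a(q)\le1$, she values every vector in $\mathcal Y$ at most $0$. Every poor offset is then worth at most $1/h<v_a(q)$ to her.
- A poor agent $i$ has value at least $v_i(y_i)\ge\max\{v_i(e),v_i(q)\}-\varepsilon_i$. Her envy for a poor agent $i'$ is at most $v_i(w_{i'})-v_i(w_i)$. This is at most $v_i(z)$ for every $z$ in $w_{i'}$, and it is at most $1/h\le\varepsilon_i$.

So these offsets are $\ell$-EFX, and each is worth at least $0$ to its owner. Subtract $\iota e$ from all of them. Their sum is then congruent to $q+me-s\iota e+u_{>\ell}=p+u_{>\ell}$. They are $(g(n+1)+1,\,2gY)$-small for $(\ell,p)$, so (3) holds.

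**Step 3: Returning to the index $j$.** Write an offset from Step 2 as $cp+y=cr+(cd+y)$, where $d=p-r$. The entries of $cd+y$ lie in $[-X^*,0]$ for $z<j$. Their absolute values are at most $(2g+1)X^*$ for $z=j$, and at most $3KX^*$ for $j<z\le\ell$.

Choose $b'\equiv b\pmod g$, supported on the types $j,\dots,\ell$, with

$$1\le b'(j)\le g,\qquad 3KX^*\le b'(z)\le3KX^*+g\quad(j<z\le\ell).$$

Add $b'$ to every offset. The offsets become nonnegative on all types $z>j$ and their envies do not change, so they are $j$-EFX. Their sum is congruent to $p+u_{>\ell}+sb=r+u$. Since $b'\ge e$, each is worth at least $0$ to its owner. Finally, each is $(X_s,Y_s)$-small for $(j,r)$. ∎

We can now prove our main result.

**Theorem 1.** *There is a function $\mu_0(n)=n^{O(n^2)}$ with the following property. If $n$ additive valuations over goods have diameter $\delta>0$, and $k_z\ge\mu_0(n)/\delta$ for every type $z$, then a complete EFX allocation exists.*

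*Proof.* The passage to positive values changes $\delta$ by an arbitrarily small amount, which we absorb into $\mu_0$. Let $B$ bound $Y_n$ for all $g\in[n,2n]$. Set

$$\Omega=48n^2B,\qquad D=16n^2\Omega .$$

Let $M$ be the smallest multiple of $n$ that is at least $D(8n)^n/\delta$. Assume that $k_z\ge\mu:=16nM$ for all $z$. Note that $\mu=n^{O(n^2)}/\delta$.

Sort the types by an arbitrary agent $a$. Lemma 2 with $b=\mathbf k$ gives $\ell$ and $r$. Put $L=\mathbf k_{>\ell}$, and rescale so that $v_i(\mathbf 1_{\le\ell})=1$ for all $i$. Then $0\le v_a(r)<n$ and $v_a(L)\le D$.

**Splitting the agents.** For each agent $i$, define

$$w_i=M\operatorname{sgn}(v_i-v_a)_{\le\ell}-\gamma_i\mathbf 1_{\le\ell},$$

where $\gamma_i$ is the multiple of $n$ for which $0\le v_a(w_i)<n$. Then

$$v_i(w_i)\ge M\sum_{z\le\ell}|v_i(z)-v_a(z)| .$$

Let $\mathcal M=\{\Omega r,-\Omega r,w_1,\dots,w_n\}$. Every vector in this menu is supported on the base and divisible by $n$. Let $y_i$ be agent $i$'s favorite vector in $\mathcal M$, and define

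$$\sigma_i=v_i(y_i)+v_i(L).$$

We have $v_i(y_i)\ge\Omega|v_i(r)|\ge0$ and $\sigma_a\le2D$.

By the triangle inequality, some agent $i$ satisfies $\|v_i/v_i(\mathbf 1)-v_a/v_a(\mathbf 1)\|_1\ge\delta$. Both $v_i(\mathbf 1)$ and $v_a(\mathbf 1)$ are at least $1$, so $\|v_i-v_a\|_1\ge\delta/2$. Since $L\ge M\mathbf 1_{>\ell}$,

$$\frac{M\delta}2\le v_i(w_i)+v_i(L)+v_a(L)\le\sigma_i+D .$$

Thus $\sigma_i\ge2D(8n)^{n-1}$. There are only $n-2$ agents besides $a$ and $i$. Hence, for some $\Delta=2D(8n)^\nu$ with $1\le\nu\le n-1$, no score lies in $(\Delta/(8n),\Delta)$. Define

$$C=\{i:\sigma_i\le\Delta/(8n)\},\qquad P=\{i:\sigma_i\ge\Delta\}.$$

These sets partition the agents, $a\in C$, and $P\neq\emptyset$.

**The offsets.** Let $g\in[n,2n]$ be a multiple of $|P|$. Apply Lemma 3 to $C$, with $j=\ell$, the vector $r$, and $u=L\bmod g$. Call the resulting offsets $x_i$. Then

$$\pi=\frac1{|P|}\Big(L+r-\sum_{i\in C}x_i\Big)$$

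is an integer vector. Let $\Theta$ be a multiple of $n$ in $[\Delta/(4n),\Delta/(2n)]$. Give $x_i+\Theta\mathbf 1_{\le\ell}$ to each $i\in C$, and give $\pi+y_i$ to each $i\in P$.

**Envy.** Each $x_{i'}$, and also $r-\sum_{i'\in C}x_{i'}$, has the form $cr+y$ with $|c|\le nB$ and $\|y\|_\infty\le nB$. The absolute value that agent $i$ assigns to any such vector is at most

$$nB\big(|v_i(r)|+v_i(\mathbf 1)\big)\le nB\Big(\frac{\sigma_i}{\Omega}+1+\frac{\sigma_i}{\mu}\Big)\le\frac{\max\{\sigma_i,\Delta\}}{16n},$$

where we used $\mu\ge\Omega$ and $\Delta\ge\Omega$.

An agent $i\in P$ envies nobody in $P$, by her choice of $y_i$. She values her own offset at least $\sigma_i/n-\sigma_i/(16n)$. She values every offset in $C$ at most $\sigma_i/(2n)+\sigma_i/(16n)$. So she envies nobody.

An agent $i\in C$ values her own offset at least $\Theta\ge\Delta/(4n)$. She values every offset in $P$ at most $\Delta/(8n)+\Delta/(16n)$. So she envies nobody in $P$. Within $C$, the offsets are $\ell$-EFX by Lemma 3.

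**Feasibility.** On the tail, the offsets sum to $L$, and they are nonnegative because $k_z\ge nB$. On the base, their sum is congruent to $r\equiv\mathbf k_{\le\ell}$ modulo $n$. Each base entry has absolute value at most

$$(\Omega+nB)|r(z)|+(2M+n+nB+\Theta)\le\frac{4n\Omega k_z}{D}+4M\le\frac{k_z}{2n}.$$

Lemma 1 now gives an EFX allocation. ∎

The proof is constructive. Each call to Lemma 3 makes at most one recursive call, on fewer agents, and all numbers have polynomial bit length. For rational valuations, the allocation is therefore found in polynomial time, even when the supplies are written in binary.

## 4 Extensions

### 4.1 One Agent Who Can Make Change

Theorem 1 gives little when all agents are nearly identical. The next result applies at any diameter, and to chores as well. In this subsection, $v_i$ denotes either values or costs.

**Theorem 2.** *Let $D=8n^5$, and suppose that $k_z\ge D$ for all $z$. Suppose that some agent $a$ has positive $v_a$ and that, with the types sorted by $a$,*

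$$v_a(\mathbf k_{>z})>D\,v_a(z)\qquad\text{for all }z<t .$$

*Then, for goods and for chores, there is an allocation in which the envy of every agent $i$ is at most $\varepsilon_i=\min_zv_i(z)$. This allocation is EFX.*

*In particular, the conclusion holds if $v_a(z)\le\rho\,v_a(z+1)$ for all $z<t$, where $\rho\ge1$, and every $k_z>8n^5\rho$.*

*Proof.* We first treat goods. Lemma 2 with $b=\mathbf k$ has $\ell=t$, so there is no tail. Put $e=e_t$, and rescale so that $v_i(e)=1$ for all $i$. Write $r=me+q$, with $0\le m<n$ and $0\le v_a(q)<1$.

Let $y_i$ be agent $i$'s favorite vector in $\{e-e_z,\ q-e_z:z\le t\}$, and let $s_i=v_i(y_i)\ge0$. Then $s_a=0$, and

$$\max\{v_i(e),v_i(q)\}\le s_i+\varepsilon_i\qquad\text{for all }i.\tag{5}$$

Choose $\lambda\in\{0,n,\dots,(n-1)n\}$ so that no $n^3s_i$ lies in $(\lambda,\lambda+n)$. Let $C=\{i:n^3s_i\le\lambda\}$, which contains $a$. Write $m=m_0|C|+m_1$ with $0\le m_1<|C|$.

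Give $n^3y_i$ to each $i\notin C$. Give $(\lambda+m_0)e$ to every agent in $C$, and supplement it as follows:

- agent $a$ receives $q$;
- $m_1$ other agents of $C$ receive $e$;
- every remaining $i\in C$ receives $ny_i$.

The offsets sum to $r$ modulo $n$.

Let $i\in C$. Then $ns_i\le1$, so her supplement is worth at least $ns_i$ to her. By (5), every supplement is worth at most $ns_i+\varepsilon_i$ to her. Offsets outside $C$ are worth at most $n^3s_i\le\lambda$ to her, so she does not envy them.

Let $i\notin C$. She envies nobody outside $C$. She values every offset in $C$ at most $\lambda+n-1+ns_i+\varepsilon_i$. Since $\lambda+n\le n^2$,

$$(n^3-n)s_i\ge(1-n^{-2})(\lambda+n)\ge\lambda+n-1 .$$

So her envy is at most $\varepsilon_i$.

The entries of each $y_i$ have absolute value at most $3nk_z/D$. Hence all offset entries have absolute value at most $4n^4k_z/D=k_z/(2n)$, and Lemma 1 applies.

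For chores, run the same construction on the costs with $b=-\mathbf k$, and negate the offsets. ∎

### 4.2 Transfer-EFX from Multiplicity Alone

With a factor of two in the permitted envy, we need no assumption on the preferences.

**Theorem 3.** *Suppose that $k_z\ge\mu:=1400n^8$ for all $z$. For all additive valuations over goods, there is a tEFX allocation in which all agents but at most one are EFX. For all additive costs over chores, there is a tEFX allocation.*

*Proof.* We first treat goods. Sort the types by any agent $a$, and apply Lemma 2 with $D=48n^3$ and $b=\mathbf k$. Put $L=\mathbf k_{>\ell}$ and $e=e_\ell$. Rescale so that $v_i(e)=1$ for all $i$, and let $\varepsilon_i=\min_{z\le\ell}v_i(z)$. Each offset is a sum of three layers.

**Layer 1: Sharing the tail.** We have $v_a(L)\le D$. Choose $\theta\in\{D,2D,\dots,nD\}$ so that no $v_i(L)$ lies in $(\theta,\theta+D)$. Let $P=\{i:v_i(L)\ge\theta+D\}$.

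If $P=\emptyset$, this layer is zero, and we put $L'=L$, $q_1=0$ and $W=nD$.

Otherwise, put $W=2n$ and $q_1=\lceil(\theta+D/2)/|P|\rceil$. Write $L=|P|L_0+L'$, where the entries of $L'$ lie in $[0,|P|)$. Every agent in $P$ receives $w=L_0-q_1e$. Since $L'\le(n/\mu)L$ and $2n(n+1)D\le\mu$, we have

$$v_i(w)\le-1\quad(i\notin P),\qquad v_i(w)\ge v_i(L')+\frac D{2n}-2\quad(i\in P).$$

In both cases, $v_i(L')\le W$ for all $i\notin P$.

**Layer 2: Separating agents who disagree.** Let $y_i$ be agent $i$'s favorite vector in $\{r\}\cup\{n^2W(e-e_z):z\le\ell\}$, and let $\sigma_i=v_i(y_i)$. Then $\sigma_a\le W$. Choose $\varphi\in\{W,2W,\dots,nW\}$ so that no score lies in $(\varphi,\varphi+W)$. Let $F=\{i:\sigma_i\ge\varphi+W\}$.

Each $i\in F$ receives $6ny_i$, and everyone else receives $6n(\varphi+W/2)e$. An agent outside $F$ prefers her vector to every vector given to $F$ by at least $1$. An agent $i\in F$ prefers hers to the vector given outside $F$ by at least $6n\sigma_i/(2n+2)\ge2\sigma_i$.

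Thus Layers 1 and 2 create no envy.

**Layer 3: The remainder.** Let $C$ be the set of agents outside $P\cup F$. It contains $a$. Let $b_i$ be agent $i$'s favorite vector in $\{e-e_z:z\le\ell\}$, and put $\beta_i=v_i(b_i)=1-\varepsilon_i$. For $i\in C$, we have $\beta_i\le\varphi/(n^2W)\le1/n$.

Let $x=r+L'$, and let $a^*$ maximize $v_i(x)$ over $i\in C$. Put $q_2=\lceil v_{a^*}(x)\rceil$, so that $0\le q_2\le(n+1)W$. Take $m\in\{0,\dots,n-1\}$ with $m\equiv|P|q_1+q_2\pmod n$. Write $m=m_0|C|+m_1$ with $0\le m_1<|C|$.

Call $m_1$ agents of $C\setminus\{a^*\}$ *rich*, and give each of them $(m_0+1)e$. Give $m_0e+nb_i$ to every other $i\in C$. In addition, give $x-q_2e$ to $a^*$.

**Envy.** Agents outside $C$ do not envy one another. An agent $i\notin C$ values any vector of Layer 3 at most $2n+\sigma_i+v_i(L')$. Her advantage over $C$ in the first two layers covers this amount:

- If $i\in F$, Layer 2 provides $2\sigma_i\ge\sigma_i+2n+W$. Either $v_i(L')\le W$, or $i\in P$ and Layer 1 provides $v_i(L')$.
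- If $i\in P\setminus F$, then $\sigma_i\le2n^2$, and Layer 1 provides $v_i(L')+24n^2-2$.

An agent in $C$ values her own Layer 3 at least $-1$, so she envies nobody outside $C$.

Within $C$, only Layer 3 matters. Everyone in $C$ values $x-q_2e$ at most $0$, and $n\beta_i\le1$. So nobody envies $a^*$, who is the only agent in $C$ holding tail goods. Rich agents envy nobody. Any other agent $i\ne a^*$ has envy at most $1-n\beta_i\le\varepsilon_i$. The envy of $a^*$ is at most

$$\max\{1,\ 2-n\beta_{a^*}\}\le2\varepsilon_{a^*}.$$

**Feasibility.** The offsets sum to $L$ on the tail, and to $r$ modulo $n$ on the base. Their base entries have absolute value at most $6n|r(z)|+7n^4D\le k_z/(2n)$. Lemma 1 completes the proof for goods.

**Chores.** Put $v_i=c_i$ and $b=-\mathbf k$. We build offsets that will be negated, so they record chores that are *removed*. Omit Layer 1, take $W=nD$, and keep Layer 2.

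In Layer 3, take $x=r-L$, choose $a^*$ as before, and put $q_2=\lfloor v_{a^*}(x)\rfloor\in[-D,\varphi]$. Take $m\in\{1,\dots,n\}$ with $m\equiv q_2\pmod n$, and write $m=m_0|C|+m_1$ with $1\le m_1\le|C|$. This time, include $a^*$ among the $m_1$ rich agents. Assign the vectors as before.

An agent $i\in F$ values any vector of Layer 3 at most $2n+\sigma_i+D\le2\sigma_i$, so she envies nobody. Nobody in $C$ envies $F$. The vector $x-q_2e$ is worth at least $0$ to $a^*$, and less than $1$ to everyone in $C$. Hence $a^*$ envies nobody. Every other $i\in C$ has envy at most $\max\{1,2-n\beta_i\}\le2\varepsilon_i$, and holds only base chores. The negated offsets satisfy the conditions of Lemma 1, with the same bound on their entries. ∎

### 4.3 Multiplicity Alone Does Not Give EFX for Chores

**Theorem 4.** *For every integer $k\ge6$, there is an instance with four agents and three types of chores, each with at least $k$ copies, that has no EFX allocation. All costs are positive, and each agent's consecutive costs are within a factor $\rho=4k$.*

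*Proof.* Put $H=k-5/2$ and $\eta=1/(4k)$. The instance is as follows.

| | heavy | type $\alpha$ | type $\beta$ |
|---|---|---|---|
| copies | $4k+3$ | $k$ | $k$ |
| cost to agents 1, 2 | $H$ | $\eta$ | $1$ |
| cost to agents 3, 4 | $H$ | $1$ | $\eta$ |

Suppose that an EFX allocation exists. Every agent's total cost is less than $(4k+5)H$. If some agent held $k+2$ or more heavy chores, each other bundle would have to cost her at least $(k+1)H$, which exceeds this total. So three agents hold $k+1$ heavy chores, and one holds $k$. By symmetry, the latter is agent 4.

Let $\alpha_i$ and $\beta_i$ count agent $i$'s other chores, and put $T=\alpha_1+\alpha_2+\alpha_3$. Subtract $(k+1)H$ from the cost of every bundle. To agents 3 and 4, bundle $i\le3$ now costs $\alpha_i+\eta\beta_i$, and bundle 4 costs $5/2-T+\eta\beta_4$. Every term involving $\eta$ is at most $1/4$.

First, $\beta_4>0$. Otherwise, bundle 4 has negative cost to agents 1 and 2, so they hold only heavy chores. Agent 3 then holds all $k$ chores of type $\beta$, and violates EFX toward agent 1.

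Removing a chore of type $\beta$ from agent 4 gives $5/2-T\le\alpha_i+1/4$ for $i\le3$. By integrality,

$$T+\min\{\alpha_1,\alpha_2,\alpha_3\}\ge3 .\tag{6}$$

Next, $\beta_3=0$. Otherwise, removing a chore of type $\beta$ from agent 3 gives $\alpha_3\le5/2-T+1/4$, which contradicts (6).

If $i\in\{1,2\}$ and $\alpha_i>0$, comparing agent $i$ with agent 3 gives $\eta(\alpha_i-1)\le\eta\alpha_3$. So $\alpha_1,\alpha_2\le\alpha_3+1$.

If $\alpha_3=0$, then $T\le2$, which contradicts (6). If $\alpha_3\ge1$, comparing agent 3 with agent 4 gives $\alpha_3-1\le5/2-T+1/4$, so $T+\alpha_3\le3$. Then $T\le2$, and one of $\alpha_1,\alpha_2$ is zero. This again contradicts (6). ∎
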